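\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Curvature, holonomy and the spectrum of signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every Laplacian eigenvalue of a signed graph with nonnegative Bakry-\'Emery curvature, up to constants depending only on the maximal degree. The $k$-th eigenvalue has order $1/r_k^2$, where $r_k$ is the largest radius of $k$ disjoint balanced balls. We prove the corresponding theorem for connection Laplacians of any rank, in terms of the holonomy of short closed walks. These graphs can be expanders, so no global volume comparison is available. Instead we show that volume doubling holds wherever there is an almost parallel section. Applications include two-sided estimates for the frustration index and for the variational eigenvalues of the $p$-Laplacian.
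\end{abstract}

\maketitle

\section{Introduction}

On a closed manifold with nonnegative Ricci curvature and diameter $D$, the first nonzero eigenvalue has order $1/D^2$. The lower bound is due to Li and Yau \cite{LY}, and the upper bound to Cheng \cite{Cheng}. For the normalized Laplacian of a graph with maximal degree $d$, the analogous lower bound reads
\begin{equation}\label{eq:classical}
\lambda\geq \frac{c}{dD^2}.
\end{equation}
It holds for Cayley graphs and vertex-transitive graphs \cite{Aldous,BS}, for Ricci-flat graphs \cite{CY}, and for graphs satisfying the Bakry-\'Emery condition $CD(0,\infty)$ \cite{CLY}.

A signed graph is a graph $G=(V,E)$ with a map $\sigma:E\to\{\pm1\}$. It is balanced when the product of the signs along each closed walk is $+1$. Liu, M\"unch and Peyerimhoff \cite{LMP} defined curvature conditions $CD^\sigma(K,N)$ for the signed Laplacian $\Delta^\sigma$. Chen and Liu \cite{CL} proved that \eqref{eq:classical} holds for its first nonzero eigenvalue under $CD^\sigma(0,\infty)$. In this setting, however, the diameter does not describe the spectrum. A positively curved signed graph can even be infinite \cite[Section 8]{HL}. This raises the question of which geometric quantity does describe it.

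We answer this question for all eigenvalues at once. Write $B(x,r)=\{y:\dist(x,y)<r\}$, and call a ball balanced if it induces a balanced signed graph. Put
\begin{equation}\label{eq:rk}
r_k=\sup\{r\in\mathbb N:\ \text{there are $k$ disjoint balanced balls of radius $r$}\}.
\end{equation}

\begin{thm}\label{thm:intro1}
Let $(G,\sigma)$ be a finite connected signed graph satisfying $CD^\sigma(0,\infty)$. Then, for $1\le k\le |V|$, the $k$-th smallest eigenvalue of $-\Delta^\sigma$ satisfies
\[
\frac{c}{d\,r_k^2}\leq\lambda_k^\sigma\leq\frac{C(d)}{r_k^2},
\]
where $c>0$ is absolute and $C(d)$ depends only on the maximal degree $d$.
\end{thm}

We always have $r_2\le D$, and $r_1\le D$ in the unbalanced case. So the lower bound contains the estimates of \cite{CLY,CL} for nonnegative curvature, up to the absolute constant. The theorem also holds on infinite graphs of bounded degree. There it shows that the bottom of the spectrum is positive exactly when the radii of balanced balls are bounded.

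Signs are the rank one case of connections, in which each oriented edge carries a matrix in $O(n)$. This framework includes magnetic Laplacians. For $n\geq2$ the estimate \eqref{eq:classical} is false (Example \ref{ex:sharp}). Theorem \ref{thm:intro1} extends nevertheless. We count each ball $B(x,r)$ with a multiplicity, namely the largest dimension of a subspace almost fixed by all closed walks at $x$ of length less than $2r$. This gives radii $r_k$ which reduce to \eqref{eq:rk} when $n=1$; see Definition \ref{def:rk}.

\begin{thm}\label{thm:intro2}
Let $\sigma$ be an $O(n)$-connection on a finite or infinite connected graph with degrees at most $d$, satisfying $CD^\sigma(0,\infty)$. Then, for every integer $1\le k\le n|V|$,
\[
\frac{1}{1400\,n\,d\,r_k^2}\leq\lambda_k^\sigma\leq\frac{C(d)\,n^5}{r_k^2}.
\]
\end{thm}

The two bounds are proved in Theorems \ref{thm:lower} and \ref{thm:upper}. Related results in the smooth setting are Gromov's packing estimates \cite[Appendix C]{Gromov}, the holonomy bounds of Ballmann, Br\"uning and Carron \cite{BBC}, and Shen's eigenvalue counting estimates for magnetic Schr\"odinger operators \cite{Shen}.

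For unsigned graphs, such two-sided estimates follow in a standard way from volume doubling and a Poincar\'e inequality. Doubling was proved by M\"unch \cite{Munch} under $CD(0,N)$ with $N<\infty$. Under $CD(0,\infty)$ it was proved by Blachar, Pajot and Salez \cite{BPS} for edge-regular graphs. Guo, Huang and Huang \cite{GHH} then obtained doubling and the Poincar\'e inequality for the unnormalized Laplacian on all bounded-degree graphs satisfying $CD(0,\infty)$. Ding, Liu and Zhou \cite{DLZ2} extended this to weighted graphs, including the normalized Laplacian.

This route is closed for signed graphs. We show in Appendix \ref{sec:app} that \emph{every} connected graph of bounded degree is quasi-isometric to a positively curved signed graph. Hence both volume doubling and Salez's theorem on the absence of expanders \cite{Salez} fail. We also show that balanced balls of any size can be attached to these examples while keeping the curvature nonnegative.

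Our next result concerns the frustration index $\iota^\sigma(G)$, which is twice the least number of signs that must be changed to make $(G,\sigma)$ balanced. Let $\rho(x)$ be the largest integer radius of a balanced ball centered at $x$, let $d_x$ be the degree of $x$, and let $\vol\Omega=\sum_{x\in\Omega}d_x$.

\begin{thm}\label{thm:intro3}
Let $(G,\sigma)$ be a finite connected unbalanced signed graph satisfying $CD^\sigma(0,\infty)$. Then
\[
\max_{r\ge1}\frac{\vol\{x:\rho(x)\le r\}}{4d(2r+1)}\leq\iota^\sigma(G)\leq C(d)\sum_{x\in V}\frac{d_x}{\rho(x)}.
\]
\end{thm}

The two sides differ by a factor of at most $C(d)(1+\log r_1)$. Taking $r=D$ recovers the estimate $\vol(G)\le C\iota^\sigma(G)dD$ of \cite{CL}. Applied to the all-negative sign, Theorem \ref{thm:intro1} also describes the top of the spectrum of triangle-free graphs satisfying $CD(0,\infty)$ (Corollary \ref{cor:neg}).

The lower bound in Theorem \ref{thm:intro2} comes from approximating the heat semigroup by an operator of rank less than $k$. The upper bound is the harder part and has three steps.
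\begin{enumerate}
\item We show that $CD^\sigma(0,\infty)$ and the degree bound control $\Delta|f|^2$ for every section $f$. This replaces the missing dimension term.
\item We deduce volume doubling near any almost parallel section, using a truncated logarithm of the Green function. The argument uses only linear heat flows, whereas \cite{Munch,GHH,DLZ2} rely on a modified nonlinear heat equation.
\item We construct almost parallel sections from holonomy by averaging Steiner points.
\end{enumerate}
The first step uses compactness, so we obtain no explicit value of $C(d)$. We do not claim that the powers of $n$ are optimal.

Finally, we turn to $p$-Laplacians on signed graphs. The radii $r_k$ also determine their variational eigenvalues and the multi-way Cheeger constants (Theorem \ref{thm:p}). Theorem \ref{thm:pgrad} gives a gradient estimate for $p$-eigenfunctions under the nonlinear condition $CD_p^\sigma(0,\infty)$. Finding such an estimate was left open in \cite{CL}.

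\section{Preliminaries}

Throughout, $G=(V,E)$ is simple and connected, has at least two vertices, and has degrees $d_x\le d<\infty$. It may be infinite. Balls are open and may have any positive real radius.

A \emph{connection of rank $n$} assigns to each oriented edge a matrix $\sigma_{xy}\in O(n)$, with $\sigma_{yx}=\sigma_{xy}^{-1}$. A \emph{section} is a map $f:V\to\R^n$. We write $\nabla^\sigma_{xy}f=\sigma_{xy}f(y)-f(x)$ and
\[
\|f\|_p^p=\sum_{x}d_x|f(x)|^p,\qquad
\|\nabla^\sigma f\|_p^p=\sum_{\{x,y\}\in E}|\nabla^\sigma_{xy}f|^p,\qquad
\Lip f=\sup_{x\sim y}|\nabla^\sigma_{xy}f|.
\]
For a walk $\gamma=(x_0,\dots,x_m)$ put $\sigma(\gamma)=\sigma_{x_0x_1}\cdots\sigma_{x_{m-1}x_m}$. Then
\begin{equation}\label{eq:walk}
|\sigma(\gamma)f(x_m)-f(x_0)|\le m\Lip f.
\end{equation}

The Laplacian is $\Delta^\sigma f(x)=d_x^{-1}\sum_{y\sim x}\nabla^\sigma_{xy}f$. We drop the superscript for real functions with the all-positive sign. Define
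\[
\lambda_k^\sigma=\inf_{\dim X=k}\ \max_{0\neq f\in X}\frac{\|\nabla^\sigma f\|_2^2}{\|f\|_2^2},
\]
where $X$ runs over spaces of finitely supported sections. On a finite graph these are the eigenvalues of $-\Delta^\sigma$.

\begin{defn}\label{def:rk}
For $x\in V$ and an integer $r\geq1$, let $\beta(x,r)$ be the largest dimension of a subspace $W\subseteq\R^n$ such that
\begin{equation}\label{eq:almost}
|\sigma(\gamma)v-v|\le\tfrac12|v|
\end{equation}
for all $v\in W$ and all closed walks $\gamma$ at $x$ of length less than $2r$. Let $r_k$ be the supremum of the integers $r$ for which there are disjoint balls $B(x_i,r)$ with $\sum_i\beta(x_i,r)\geq k$.
\end{defn}

Since $\beta(x,1)=n$, we have $r_k\ge1$ for $k\le n|V|$. We set $1/\infty=0$.

For $n=1$, we have $\beta(x,r)=1$ exactly when $B(x,r)$ is balanced. Indeed, a closed walk at $x$ of length less than $2r$ stays in this ball. Conversely, if the ball is unbalanced, one of its edges closes a negative walk of length at most $2r-1$ with two branches of a breadth-first search tree. So Theorem \ref{thm:intro1} is the case $n=1$ of Theorem \ref{thm:intro2}.

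Following \cite{LMP}, set
\begin{align*}
2\Gamma^\sigma(f,g)&=\Delta\langle f,g\rangle-\langle f,\Delta^\sigma g\rangle-\langle\Delta^\sigma f,g\rangle,\\
2\Gamma_2^\sigma(f,g)&=\Delta\Gamma^\sigma(f,g)-\Gamma^\sigma(f,\Delta^\sigma g)-\Gamma^\sigma(\Delta^\sigma f,g).
\end{align*}
We abbreviate $\Gamma^\sigma(f,f)$ to $\Gamma^\sigma(f)$, and likewise for $\Gamma_2^\sigma$. The condition $CD^\sigma(K,\infty)$ holds at $x$ if $\Gamma_2^\sigma(f)(x)\ge K\Gamma^\sigma(f)(x)$ for all $f$.

Fix $x$. Let $y$ be a uniformly chosen neighbor of $x$, and $z$ a uniformly chosen neighbor of $y$. The two \emph{increments} of $f$ along this walk are $D_1f=\nabla^\sigma_{xy}f$ and $D_2f=\sigma_{xy}\nabla^\sigma_{yz}f$. At $x$ we have $2\Gamma^\sigma(f)=\E|D_1f|^2$ and
\[
2\Delta\Gamma^\sigma(f)=\E|D_2f|^2-\E|D_1f|^2,\qquad
2\Gamma^\sigma(f,\Delta^\sigma f)=\E\langle D_1f,D_2f\rangle-|\E D_1f|^2.
\]
Therefore
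\begin{equation}\label{eq:G2}
4\Gamma_2^\sigma(f)(x)=\E|D_2f-D_1f|^2-2\Var(D_1f).
\end{equation}

Let $P_t=e^{t\Delta}$ and $P_t^\sigma=e^{t\Delta^\sigma}$. Expanding in powers of $I+\Delta^\sigma$ shows that $|P_t^\sigma f|\le P_t|f|$. The next lemma collects standard semigroup estimates; see \cite{Ledoux,LMP}.

\begin{lem}\label{lem:semi}
Assume $CD^\sigma(0,\infty)$, and let $f$ be bounded and $t>0$. Then $s\mapsto P_s|P^\sigma_{t-s}f|^2$ is nondecreasing on $[0,t]$, and
\begin{gather}
\Gamma^\sigma(P_t^\sigma f)+2\int_0^tP_s\Gamma_2^\sigma(P^\sigma_{t-s}f)\,ds=P_t\Gamma^\sigma(f),\label{eq:comm}\\
2t\,\Gamma^\sigma(P^\sigma_tf)\le P_t|f|^2-|P^\sigma_tf|^2\le2t\,P_t\Gamma^\sigma(f),\label{eq:poinc}\\
\Lip(P_t^\sigma f)\le\sqrt{d/t}\,\|f\|_\infty.\label{eq:lip}
\end{gather}
If $G$ is finite, then also
\begin{equation}\label{eq:L1}
\|f-P^\sigma_tf\|_1\le2\sqrt{dt}\,\|\nabla^\sigma f\|_1.
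\end{equation}
\end{lem}

\begin{proof}
The generators are bounded on $\ell^\infty$, so we may differentiate:
\[
\partial_sP_s|P^\sigma_{t-s}f|^2=2P_s\Gamma^\sigma(P^\sigma_{t-s}f),\qquad
\partial_sP_s\Gamma^\sigma(P^\sigma_{t-s}f)=2P_s\Gamma^\sigma_2(P^\sigma_{t-s}f)\ge0.
\]
This gives the monotonicity, \eqref{eq:comm} and \eqref{eq:poinc}. Then \eqref{eq:lip} follows from $|\nabla^\sigma_{xy}g|^2\le2d\,\Gamma^\sigma(g)(x)$. The inner product of $f-P_t^\sigma f$ with $g$ equals $\int_0^t\sum_E\langle\nabla^\sigma f,\nabla^\sigma P^\sigma_sg\rangle\,ds$. Applying \eqref{eq:lip} to $g$ gives \eqref{eq:L1}.
\end{proof}

We also need the Green function of the underlying graph. For $T\ge1$ and $q=T/(1+T)$, let
\[
R_T=(I-T\Delta)^{-1}=\frac1T\int_0^\infty e^{-s/T}P_s\,ds=(1-q)\sum_{j\ge0}q^j(I+\Delta)^j.
\]
For $h\ge0$, the integral formula and the identity $R_T\Delta=(R_T-I)/T$ give
\begin{equation}\label{eq:R}
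\int_0^TP_sh\,ds\le eT\,R_Th,\qquad R_T(I+\Delta)h\le2R_Th.
\end{equation}
Let $\nu_x(y)=R_T\one_y(x)$, which is a probability measure in $y$. Its density $u(y)=\nu_x(y)/d_y$ is the \emph{Green function} with pole $x$. It is positive and solves $u-T\Delta u=\one_x/d_x$. In particular, $u(z)\le2d\,u(y)$ whenever $y\sim z$. Summation by parts is therefore justified for every $\nu_x$-integrable function $g$, and gives
\begin{equation}\label{eq:green}
\sum_E\nabla u\,\nabla g=\frac{g(x)-R_Tg(x)}{T}.
\end{equation}

\section{Laplacian eigenvalues and holonomy}

\subsection{Eigenvalue lower bounds}

The first lemma needs no curvature assumption.

\begin{lem}\label{lem:proj}
If $r_k<\infty$, there is an orthogonal projection $\Pi$ onto a space of finitely supported sections of dimension less than $k$, such that $\|\Pi f\|_\infty\le\|f\|_\infty$ and
\[
\|f-\Pi f\|_\infty\le16\sqrt n\,r_k\Lip f
\]
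for all bounded sections $f$.
\end{lem}

\begin{proof}
Put $r=r_k+1$. For each $x$, consider the seminorm
\[
[v]_x=\max_\gamma|\sigma(\gamma)v-v|,
\]
where $\gamma$ runs over closed walks at $x$ of length less than $2r$. By John's theorem there is a nonnegative quadratic form $Q$ with $Q\le[\,\cdot\,]_x^2\le nQ$. Let $W_x$ be the span of its eigenvectors with eigenvalue at most $1/(4n)$. Then \eqref{eq:almost} holds on $W_x$, so $\dim W_x\le\beta(x,r)$. Moreover $\dist(v,W_x)\le2\sqrt n\,[v]_x$. By \eqref{eq:walk},
\begin{equation}\label{eq:near}
\dist(f(x),W_x)\le2\sqrt n\,(2r_k+1)\Lip f.
\end{equation}

Let $U=\{x:\beta(x,r)\ge1\}$. Choose a maximal family of disjoint balls $B(z_i,r)$ with centers in $U$. Since $r>r_k$, we have $\sum_i\beta(z_i,r)<k$. By maximality, each $x\in U$ is joined to some $z_i$ by a walk $\gamma_x$ of length at most $2r_k$. Fix such walks. Their endpoints partition $U$ into finite sets $U_i$.

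Let $X$ be the space of sections that vanish outside $U$ and have the form $x\mapsto\sigma(\gamma_x)v_i$ on $U_i$, with $v_i\in W_{z_i}$. Then $\dim X<k$. The orthogonal projection $\Pi$ onto $X$ takes $v_i$ to be the projection onto $W_{z_i}$ of the weighted mean of $\sigma(\gamma_x)^{-1}f(x)$ over $U_i$. Hence it contracts $\ell^\infty$.

Outside $U$ we have $W_x=0$. So \eqref{eq:walk} and \eqref{eq:near} show that the $\ell^\infty$ distance from $f$ to $X$ is at most
\[
\bigl(2r_k+2\sqrt n(2r_k+1)\bigr)\Lip f\le8\sqrt n\,r_k\Lip f.
\]
The norm $\|f-\Pi f\|_\infty$ is at most twice this distance.
\end{proof}

\begin{thm}\label{thm:lower}
Under $CD^\sigma(0,\infty)$, we have $\lambda_k^\sigma\ge(1400\,nd\,r_k^2)^{-1}$.
\end{thm}

\begin{proof}
We may assume $r_k<\infty$. Lemma \ref{lem:proj} and \eqref{eq:lip} give
\begin{equation}\label{eq:approx}
\|(I-\Pi)P^\sigma_t\|_{\infty\to\infty}\le16\,r_k\sqrt{nd/t}.
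\end{equation}
Take $t=256e\,nd\,r_k^2$, so that the right side is $e^{-1/2}$. The operator $Z=(I-\Pi)P_t^\sigma(I-\Pi)$ is self-adjoint, and $\|Z^j\|_{\infty\to\infty}\le2e^{-j/2}$ for all $j\geq1$. By the Schur test, $\|Z\|_{2\to2}^j=\|Z^j\|_{2\to2}\le C(n)e^{-j/2}$. Letting $j\to\infty$ gives $\|Z\|_{2\to2}\le e^{-1/2}$.

Every $k$-dimensional space of finitely supported sections contains an $f$ with $\|f\|_2=1$ and $\Pi f=0$. By the spectral theorem and Jensen's inequality,
\[
\exp\bigl(-t\|\nabla^\sigma f\|_2^2\bigr)\le\sum_xd_x\langle P^\sigma_tf(x),f(x)\rangle\le e^{-1/2}.
\]
Thus $\lambda_k^\sigma\ge1/(2t)$, and $512e<1400$.
\end{proof}

\begin{example}\label{ex:sharp}
Consider the Cartesian product of an unbalanced cycle of length $m\ge5$ with an all-positive complete graph. It is an abelian Cayley graph whose $3$- and $4$-cycles are positive, so it satisfies $CD^\sigma(0,\infty)$ by \cite[Proposition 3.6]{LMP}. Here $r_1=\lfloor m/2\rfloor$ and $\lambda_1^\sigma=\frac2d(1-\cos\frac\pi m)$. So the factor $1/d$ in Theorem \ref{thm:lower} is necessary.

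On the cycle alone, take a rank two connection whose holonomy is a rotation by a small angle $\theta>0$. It is trivial on every path, so $CD^\sigma(0,\infty)$ holds. Now $\lambda_1^\sigma=1-\cos(\theta/m)$, which violates \eqref{eq:classical} as $\theta\to0$. The radius $r_1$ has order $m/\theta$.
\end{example}

\subsection{A substitute for the dimension term}

Even on unsigned graphs, $CD(0,\infty)$ does not imply $(\Delta w)^2\le N\Gamma_2(w)$ for any $N$ \cite{BPS}. For the unnormalized Laplacian, a substitute was found in \cite{GHH} by testing $\Gamma_2$ against a point mass. We also test $\Gamma_2$ against suitable functions, but we find them by compactness.

The compactness argument rests on the following rigidity statement. The comparison of neighboring heat kernels in its proof is the one used in \cite{DLZ1}; see \cite{Salez} for an earlier use of entropy in this context.

\begin{lem}\label{lem:drift}
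Suppose that $G$ satisfies $CD(0,\infty)$. If $w:V\to\R$ satisfies $\Gamma_2(w,g)\equiv0$ for all $g$, then $\Delta w\equiv0$. No growth condition on $w$ is needed.
\end{lem}

\begin{proof}
Put $h=\Delta w$, and regard functions as multiplication operators. Expanding the definitions gives
\[
4\Gamma_2(w,g)=\bigl[\Delta,[\Delta,w]\bigr]g+(\Delta h)g-2[\Delta,h]g.
\]
On finitely supported functions, the first two operators are symmetric and the last is antisymmetric. Hence $[\Delta,h]=0$, which means that $h$ is constant. Since $\Gamma_2(w)=0$, the nonnegative function $\Gamma(w)$ is then harmonic. The series for $R_T$ gives $R_T\Gamma(w)=\Gamma(w)$.

We next show that the entropy $H(x)=-\sum_z\nu_x(z)\log\nu_x(z)$ is $o(T)$ as $T\to\infty$. For fixed $T$ it is bounded in $x$, because $\nu_x$ is the law of a random walk after a geometric number of steps, each with at most $d$ choices.

Let $x\sim y$. By \eqref{eq:poinc}, $(P_sg(y)-P_sg(x))^2\le(d/s)P_s(g^2)(x)$ for all bounded $g$. By duality, the $\chi^2$-divergence of $P_s(y,\cdot)$ from $P_s(x,\cdot)$ is at most $d/s$. Their relative entropy is therefore at most $\log(1+d/s)$. Joint convexity of relative entropy yields
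\[
\operatorname{KL}(\nu_y\,|\,\nu_x)\le\kappa(T):=\int_0^\infty\log\Bigl(1+\frac{d}{Ts}\Bigr)e^{-s}\,ds,
\]
and $\kappa(T)\to0$. From $\nu_x=(1-q)\one_x+\frac q{d_x}\sum_{y\sim x}\nu_y$ we get
\[
H(x)=-(1-q)\log\nu_x(x)+\frac q{d_x}\sum_{y\sim x}\bigl(H(y)+\operatorname{KL}(\nu_y\,|\,\nu_x)\bigr).
\]
As $\nu_x(x)\ge1-q$, taking suprema gives $\sup H\le\log(1+T)+T\kappa(T)=o(T)$.

Let $u$ be the Green function with pole $x$. Applying \eqref{eq:green} to $\log u$ gives
\[
\sum_{\{y,z\}\in E}\frac{(u(z)-u(y))^2}{u(y)+u(z)}\le\sum_E\nabla u\,\nabla\log u\le\frac{H(x)+\log d}{T}\longrightarrow0.
\]
On the other hand,
\[
\sum_{\{y,z\}\in E}(u(y)+u(z))(w(z)-w(y))^2=2R_T\Gamma(w)(x)=2\Gamma(w)(x).
\]
In particular $\sum_y\sum_{z\sim y}u(y)(w(z)-w(y))$ converges absolutely. Summing it by vertices and by edges gives $h=-\sum_E\nabla u\,\nabla w$. By the Cauchy-Schwarz inequality this tends to $0$ as $T\to\infty$. Hence $h=0$.
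\end{proof}

\begin{lem}\label{lem:identity}
There are an integer $a\geq1$ and a constant $N_0$, depending only on $d$, with the following property. If $CD(0,\infty)$ holds at every vertex of $B(x,a)$, then there are functions $g_y$ with $\|g_y\|_\infty\le N_0$ such that
\[
\Delta w(x)=\sum_{y\in B(x,a)}\Gamma_2(w,g_y)(y)\qquad\text{for all }w:V\to\R.
\]
\end{lem}

\begin{proof}
Consider the following linear system for $w$:
\begin{equation}\label{eq:system}
\Delta w(x)=1,\qquad\Gamma_2(w,g)(y)=0\quad\text{for all $g$ and all $y\in B(x,a)$}.
\end{equation}
We claim that for some $a=a(d)$ it has no solution on any graph satisfying the hypothesis. Otherwise, choose for each $a$ such a rooted graph on which it is solvable. There are finitely many rooted balls of each radius. So along a subsequence the balls stabilize to those of a rooted graph $(G,x)$, which satisfies $CD(0,\infty)$ everywhere.

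On this graph, consider \eqref{eq:system} with $y$ ranging over all of $V$. Each equation involves finitely many unknowns, and each finite subsystem is solvable. By linear algebra the whole system is solvable. This contradicts Lemma \ref{lem:drift} and proves the claim.

For this $a$, the functional $w\mapsto\Delta w(x)$ vanishes on the common kernel of the functionals $w\mapsto\Gamma_2(w,g)(y)$. It is therefore a linear combination of them. All these functionals are determined by the rooted ball $B(x,a+2)$, for which there are finitely many possibilities. This gives the uniform bound $N_0$.
\end{proof}

Fix this $a$, and put
\[
M=\sum_{j=0}^{a+1}(I+\Delta)^j.
\]
The operator $M$ commutes with $P_t$. For $h\ge0$ it satisfies $Mh\ge h$ and $Mh(x)\ge d^{-a-1}\sum_{y\in B(x,a+2)}h(y)$.

The underlying graph of a nonnegatively curved connection need not satisfy $CD(0,\infty)$. The point of the next proof is that it does so wherever some section is large compared with its gradient.

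\begin{prop}\label{prop:dim}
Under $CD^\sigma(0,\infty)$, every section $f$ satisfies
\[
\bigl|\Delta|f|^2\bigr|\le N\Bigl(|f|\sqrt{M\Gamma_2^\sigma(f)}+M\Gamma^\sigma(f)\Bigr),
\]
where $N$ depends only on $d$.
\end{prop}

\begin{proof}
Fix $x$, and put $w=|f|^2$ and $m=|f(x)|$. Let $\delta$ be the maximum of $|\nabla^\sigma f|$ over the edges inside $B(x,a+2)$. Then $\delta^2\le C(d)M\Gamma^\sigma(f)(x)$.

Let $0<\varepsilon\le1/(2a)$ be a constant depending on $d$, chosen below. If $\delta\ge\varepsilon m$, then
\[
|\Delta w(x)|\le\delta(2m+\delta)\le(1+2/\varepsilon)\delta^2,
\]
and we are done.

Suppose that $\delta<\varepsilon m$, and let $y\in B(x,a)$. Then $m/2\le|f(y)|\le2m$. For a function $g$ with $\|g\|_\infty\le1$, the increments along any two-step walk from $y$ satisfy
\[
D_i(gf)=(D_ig)f(y)+O(\delta),\qquad D_iw=2\langle D_if,f(y)\rangle+O(\delta^2),
\]
with absolute implied constants. Inserting these in \eqref{eq:G2} and in its polarization gives
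\begin{align}
\Gamma_2^\sigma(gf)(y)&=|f(y)|^2\,\Gamma_2(g)(y)+O(m\delta),\label{eq:t1}\\
\Gamma_2(w,g)(y)&=2\Gamma_2^\sigma(f,gf)(y)+O(\delta^2).\label{eq:t2}
\end{align}

The left side of \eqref{eq:t1} is nonnegative, so $\Gamma_2(g)(y)\ge-C\varepsilon$ for all such $g$. Only finitely many quadratic forms $\Gamma_2(\cdot)(y)$ occur in graphs with degrees at most $d$. Hence, if $\varepsilon=\varepsilon(d)$ is small enough, $CD(0,\infty)$ holds at every $y\in B(x,a)$. So Lemma \ref{lem:identity} applies at $x$.

The form $\Gamma_2^\sigma(\cdot,\cdot)(y)$ is positive semidefinite, and $\Gamma_2^\sigma(gf)(y)\le Cm^2$ by \eqref{eq:t1}. The Cauchy-Schwarz inequality and \eqref{eq:t2} give
\[
|\Gamma_2(w,g)(y)|\le Cm\sqrt{\Gamma_2^\sigma(f)(y)}+C\delta^2.
\]
Take $g=g_y/N_0$ and sum over $y\in B(x,a)$.
\end{proof}

It follows that a section with small energy loses its length slowly under the heat flow.

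\begin{lem}\label{lem:slow}
Assume $CD^\sigma(0,\infty)$. Let $\|f\|_\infty\le1$, fix $x\in V$, and put $J(\tau)=MP_\tau\Gamma^\sigma(f)(x)$. Then, for $0\le s<t$,
\begin{multline*}
|P_t^\sigma f(x)|^2\ge P_s|f|^2(x)-2sJ(s)-2tJ(t)\\
-(N+2)\int_s^t\Bigl(\sqrt{J(\tau)/\tau}+J(\tau)\Bigr)d\tau.
\end{multline*}
\end{lem}

\begin{proof}
Write $f_t=P_t^\sigma f$, and set
\[
\Psi(\tau)=\int_0^1P_{\theta\tau}|f_{(1-\theta)\tau}|^2(x)\,d\theta.
\]
By Lemma \ref{lem:semi}, $\Psi(\tau)$ lies between $|f_\tau(x)|^2$ and $P_\tau|f|^2(x)$, and these two numbers differ by at most $2\tau J(\tau)$. It therefore suffices to bound $\Psi'$.

Since $\partial_t|f_t|^2=\Delta|f_t|^2-2\Gamma^\sigma(f_t)$, we have
\[
\Psi'(\tau)=\int_0^1P_{\theta\tau}\Bigl(\Delta|f_{(1-\theta)\tau}|^2-2(1-\theta)\Gamma^\sigma(f_{(1-\theta)\tau})\Bigr)(x)\,d\theta.
\]
By \eqref{eq:comm},
\[
\int_0^1P_{\theta\tau}\Gamma_2^\sigma(f_{(1-\theta)\tau})\,d\theta\le\frac{P_\tau\Gamma^\sigma(f)}{2\tau},\qquad
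P_{\theta\tau}\Gamma^\sigma(f_{(1-\theta)\tau})\le P_\tau\Gamma^\sigma(f).
\]
Proposition \ref{prop:dim} and Jensen's inequality now give
\[
|\Psi'(\tau)|\le(N+2)\bigl(\sqrt{J(\tau)/\tau}+J(\tau)\bigr).\qedhere
\]
\end{proof}

\subsection{Volume doubling near an almost parallel section}

\begin{thm}\label{thm:doubling}
There are constants $L\geq2$ and $C_0\geq2$, depending only on $d$, with the following property. Assume $CD^\sigma(0,\infty)$, and let $x\in V$ and $r\ge1$. If some section $\xi$ satisfies
\[
|\xi(x)|=\|\xi\|_\infty=1,\qquad\Lip\xi\le\frac1{Lr},
\]
then $\vol B(x,2r)\le C_0\vol B(x,r)$.
\end{thm}

\begin{proof}
Write $B=B(x,r)$. In this proof $c$ and $C$ depend only on $d$, and not on $L$, which is chosen last.

\emph{Step 1: heat stays in $B$ for a time of order $r^2$.} The section $f_0=(1-\dist(x,\cdot)/r)_+\,\xi$ has $\Lip f_0\le2/r$. Lemma \ref{lem:slow} with $s=0$ gives
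\[
|P_t^\sigma f_0(x)|^2\ge1-C\bigl(\sqrt t/r+t/r^2\bigr).
\]
Also $|P^\sigma_tf_0|^2\le P_t(\one_B|\xi|^2)$. So there is $s_0=cr^2$, with $0<c\le1$, such that
\begin{equation}\label{eq:stay}
P_s(\one_B|\xi|^2)(x)\ge\tfrac9{10}\qquad\text{for }0\le s\le2s_0.
\end{equation}

\emph{Step 2: a logarithmic cutoff.} Let $T=128dr^2$, let $u$ be the corresponding Green function with pole $x$, and put
\[
\theta=\frac{s_0}{10eT\vol B},\qquad
g=\min\Bigl\{1,\Bigl(1+\frac1L\log\frac u\theta\Bigr)_+\Bigr\},\qquad f=g\xi.
\]
The section $f$ vanishes where $u\le\theta e^{-L}$, and $\sum_yd_yu(y)=1$. Hence
\begin{equation}\label{eq:mass}
\|f\|_1\le e^L/\theta\le Ce^L\vol B.
\end{equation}
By \eqref{eq:R},
\[
\int_0^TP_s\one_{B\cap\{u<\theta\}}(x)\,ds\le eT\theta\vol B=\frac{s_0}{10}.
\]
Since $g=1$ where $u\ge\theta$, this and \eqref{eq:stay} give
\begin{equation}\label{eq:start}
\frac1{s_0}\int_{s_0}^{2s_0}P_s|f|^2(x)\,ds\ge\frac45.
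\end{equation}

\emph{Step 3: the energy of $f$ is small.} On an edge $\{y,z\}$, the differences $\nabla g$ and $\nabla u$ have nonnegative product, and
\[
|\nabla g|\le\frac{|\nabla u|}{L\min\{u(y),u(z)\}}.
\]
Neighboring values of $u$ have ratio at most $2d$. So \eqref{eq:green} gives
\[
R_T\Gamma(g)(x)=\sum_{\{y,z\}\in E}\frac{u(y)+u(z)}2(\nabla g)^2\le\frac{2d}L\sum_E\nabla u\,\nabla g\le\frac{2d}{LT}.
\]
Moreover $\Gamma^\sigma(f)\le2\Gamma(g)+(Lr)^{-2}$. With $J$ as in Lemma \ref{lem:slow}, both parts of \eqref{eq:R} yield
\begin{equation}\label{eq:energy}
\int_0^TJ(\tau)\,d\tau\le2^{a+2}eT\,R_T\Gamma^\sigma(f)(x)\le\frac CL.
\end{equation}

\emph{Step 4: conclusion.} Average the inequality of Lemma \ref{lem:slow} over $s\in[s_0,2s_0]$ and $t\in[T/2,T]$. By \eqref{eq:start}, \eqref{eq:energy} and the Cauchy-Schwarz inequality,
\[
\frac2T\int_{T/2}^T|P_t^\sigma f(x)|^2\,dt\ge\frac45-\frac CL-C\sqrt{\frac{\log(T/s_0)}L}.
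\]
The ratio $T/s_0$ depends only on $d$. Fix $L$ so large that the right side is at least $1/4$. Then $|P_t^\sigma f(x)|\ge1/2$ for some $t\ge T/2$.

By \eqref{eq:lip}, $\Lip(P_t^\sigma f)\le1/(8r)$. Thus $|P_t^\sigma f|\ge1/4$ on $B(x,2r)$, and
\[
\vol B(x,2r)\le4\|P_t^\sigma f\|_1\le4\|f\|_1.
\]
Now \eqref{eq:mass} completes the proof.
\end{proof}

For an unsigned graph we may take $\xi=1$. This gives a new proof of the doubling theorem of \cite{DLZ2} for the normalized Laplacian under $CD(0,\infty)$.

\subsection{Eigenvalue upper bounds}

We now construct almost parallel sections. Transporting a vector along geodesics is not enough when $n\ge2$, since \eqref{eq:almost} bounds the resulting jumps across edges only by a constant. We use the Steiner point, a classical tool in selection problems \cite{PY}.

\begin{lem}\label{lem:steiner}
For $x\in V$ and an integer $r\ge1$, there is a map $F:B(x,r)\to\R^{n\times n}$ such that, in operator norm,
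\[
\|F(y)\|\le1,\qquad\|\sigma_{yz}F(z)-F(y)\|\le4n^{5/2}/r
\]
for all vertices $y$ and edges $\{y,z\}$ in $B(x,r)$. Moreover, $F(x)$ is a convex combination of matrices $\sigma(\gamma)$ with $\gamma$ a closed walk at $x$ of length less than $2r$.
\end{lem}

\begin{proof}
Give $\R^{n\times n}$ the Hilbert-Schmidt norm $|\cdot|$, and let $Z$ be a standard Gaussian matrix. The Steiner point of a compact convex set $K$ with support function $h_K$ is $\operatorname{St}(K)=\E[h_K(Z)Z]$. It equals $\E\nabla h_K(Z)$, so it belongs to $K$. Also $\operatorname{St}(OK)=O\operatorname{St}(K)$ for $O\in O(n)$.

For $y\in B(x,r)$ and $j\ge r-1$, let $K_j(y)$ be the convex hull of the matrices $\sigma(\gamma)$, where $\gamma$ runs over walks from $y$ to $x$ of length at most $j$. Define
\[
F(y)=\frac1r\sum_{j=r}^{2r-1}\operatorname{St}(K_j(y)).
\]
Only the estimate on edges needs proof. If $y\sim z$ and $j\ge r$, then
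\[
K_{j-1}(y)\subseteq\sigma_{yz}K_j(z)\subseteq K_{j+1}(y).
\]
The set $K_j(y)$ lies between the same two sets. Hence
\[
|\sigma_{yz}F(z)-F(y)|\le\frac1r\,\E\Bigl[|Z|\sum_{j=r}^{2r-1}\bigl(h_{K_{j+1}(y)}(Z)-h_{K_{j-1}(y)}(Z)\bigr)\Bigr].
\]
The sum telescopes and is at most $4\sqrt n\,|Z|$. Finally, $\E|Z|^2=n^2$.
\end{proof}

\begin{thm}\label{thm:upper}
Assume $CD^\sigma(0,\infty)$. For every $x$ and every integer $r\geq1$, there is a space of dimension $\beta(x,r)$ of sections supported in $B(x,r)$, on which
\begin{equation}\label{eq:test}
\|\nabla^\sigma f\|_p\le\frac{C(d)\,n^{5/2}}{r}\|f\|_p\qquad\text{for all }p\in[1,\infty).
\end{equation}
Consequently, $\lambda_k^\sigma\le C(d)\,n^5/r_k^2$.
\end{thm}

\begin{proof}
Let $W$ be a subspace of dimension $\beta(x,r)$ satisfying \eqref{eq:almost}. We may assume $W\neq0$. Put $R=r/(16n^{5/2})$ and $s=R/(2L)$. If $s<1$, use the sections $f=\one_xv$ with $v\in W$, for which $\|\nabla^\sigma f\|_p=\|f\|_p$.

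Suppose that $s\ge1$, and take $F$ from Lemma \ref{lem:steiner}. Let $v\in W$ be a unit vector. Then $|F(x)v|\ge1/2$, and $|\nabla^\sigma(Fv)|\le1/(4R)$ on the edges of $B(x,r)$. Hence $|Fv|\ge1/4$ on $B(x,R)$. It follows that
\[
\xi=\Bigl(1-\frac{\dist(x,\cdot)}R\Bigr)_+\frac{Fv}{|Fv|},
\]
extended by zero outside $B(x,R)$, has $\Lip\xi\le2/R=1/(Ls)$. By Theorem \ref{thm:doubling}, $\vol B(x,2s)\le C_0\vol B(x,s)$.

Let $\varphi=\min\{1,(2-\dist(x,\cdot)/s)_+\}$, and consider the space of sections $\varphi Fv$ with $v\in W$. If $|v|=1$, the section $f=\varphi Fv$ has length at least $1/4$ on $B(x,s)$. Its gradient is at most $2/s$ and vanishes on edges that do not meet $B(x,2s)$. Therefore $\|\nabla^\sigma f\|_p\le(8C_0/s)\|f\|_p$, which proves \eqref{eq:test}.

Given disjoint balls with $\sum_i\beta(x_i,r)\ge k$, take the direct sum of these spaces. Each edge meets at most two of the balls. So \eqref{eq:test} holds on the direct sum with the constant doubled. The case $p=2$ gives the eigenvalue bound.
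\end{proof}

This completes the proof of Theorems \ref{thm:intro1} and \ref{thm:intro2}. From now on $n=1$.

\subsection{Volume and the frustration index}

The frustration index can be written as
\[
\iota^\sigma(G)=\min_{\tau:V\to\{\pm1\}}\|\nabla^\sigma\tau\|_1.
\]

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
Let $\tau$ be a minimizer, and put $t=d(2r+1)^2$. If $\rho(x)\le r$, there is a negative closed walk at $x$ of length at most $2r+1$. Then \eqref{eq:walk} and \eqref{eq:lip} give $|P_t^\sigma\tau(x)|\le1/2$. By \eqref{eq:L1},
\[
\tfrac12\vol\{\rho\le r\}\le\|\tau-P_t^\sigma\tau\|_1\le2d(2r+1)\,\iota^\sigma(G).
\]

For the upper bound we use a random partition in the style of \cite{CKR}. Choose $\alpha$ uniformly in $[\frac5{4L},\frac7{4L}]$. Independently, give each vertex $z$ an exponential random label of rate $d_z$. Let $z(x)$ be the vertex of $B(x,\alpha\rho(x))$ with the smallest label, and let $\tau(x)$ be the sign of a geodesic from $x$ to $z(x)$.

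Fix an edge $\{x,y\}$, and put $r=\rho(x)/L$. We claim that $\nabla^\sigma_{xy}\tau\ne0$ with probability at most $C(d)/r$. We may assume $r\ge8$. Write $s=\alpha\rho(x)$, so that $s\pm2\in[r,2r]$. Since $|\rho(x)-\rho(y)|\le1$, the balls used for $x$ and $y$ both contain $B(x,s-2)$ and lie in $B(x,s+2)$.

If $z(x)=z(y)$, the two geodesics and the edge form a closed walk in the balanced ball $B(x,\rho(x))$. In that case $\nabla^\sigma_{xy}\tau=0$. Put $\upsilon(s)=\vol B(x,s)$. Given $\alpha$, the probability that $z(x)\ne z(y)$ is at most
\[
1-\frac{\upsilon(s-2)}{\upsilon(s+2)}\le\log\upsilon(s+2)-\log\upsilon(s-2).
\]
Its average over $s\in[5r/4,7r/4]$ is at most $(8/r)\log(\upsilon(2r)/\upsilon(r))$.

Let $\xi(z)$ be $(1-\dist(x,z)/\rho(x))_+$ times the sign of a geodesic from $z$ to $x$. Balance gives $\Lip\xi\le1/(Lr)$. Hence $\upsilon(2r)\le C_0\upsilon(r)$ by Theorem \ref{thm:doubling}, and the claim follows. Summing over the edges bounds the expectation of $\|\nabla^\sigma\tau\|_1$ as required.
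\end{proof}

Splitting the range of $\rho$ into dyadic intervals gives the logarithmic comparison stated after Theorem \ref{thm:intro3}.

\subsection{The all-negative sign}

For $\sigma\equiv-1$, balanced means bipartite, and $\lambda_k^\sigma=2-\lambda_{|V|-k+1}$. If all $3$- and $4$-cycles are positive, then $CD^\sigma(0,\infty)$ is equivalent to $CD(0,\infty)$ \cite[Proposition 3.6]{LMP}. As observed in \cite{CL}, this applies to the all-negative sign on a triangle-free graph. Theorem \ref{thm:intro1} gives the following.

\begin{cor}\label{cor:neg}
Let $G$ be a finite connected triangle-free graph satisfying $CD(0,\infty)$. Let $r_k^-$ be the supremum of the integers $r$ such that $G$ has $k$ disjoint bipartite balls of radius $r$. Then
\[
\frac1{1400\,d\,(r_k^-)^2}\le2-\lambda_{|V|-k+1}\le\frac{C(d)}{(r_k^-)^2},\qquad1\le k\le|V|.
\]
\end{cor}

\section{Estimates for $p$-Laplacians on signed graphs}

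In this section $(G,\sigma)$ is a finite connected signed graph.

\subsection{Variational eigenvalues and Cheeger constants}

Let $\mathcal A$ be a compact symmetric subset of $\R^V\setminus\{0\}$. It has genus at least $k$ if every odd continuous map $\mathcal A\to\R^{k-1}$ has a zero. For $p\geq1$, the variational eigenvalues of the $p$-Laplacian are (see \cite{GLZ})
\[
\lambda_{p,k}^\sigma=\inf_{\operatorname{genus}\mathcal A\ge k}\ \max_{f\in\mathcal A}\frac{\|\nabla^\sigma f\|_p^p}{\|f\|_p^p}.
\]
The multi-way Cheeger constants \cite{AL} are
\[
h_k^\sigma=\min_{\Omega_1,\dots,\Omega_k}\ \max_i\frac{\iota^\sigma(\Omega_i)+|\partial\Omega_i|}{\vol\Omega_i}.
\]
Here the sets $\Omega_i$ are nonempty and disjoint, $\iota^\sigma(\Omega_i)$ refers to the induced signed graph, and $\partial\Omega_i$ is the edge boundary.

\begin{thm}\label{thm:p}
Under $CD^\sigma(0,\infty)$, for all $p\in[1,\infty)$ and $1\le k\le|V|$,
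\[
\frac1{128\,p\,d\,r_k}\le(\lambda_{p,k}^\sigma)^{1/p}\le\frac{C(d)}{r_k},\qquad
\frac1{128\,d\,r_k}\le h_k^\sigma\le\frac{C(d)}{r_k}.
\]
\end{thm}

\begin{proof}
The unit sphere of a $k$-dimensional space has genus $k$. So the upper bound for $\lambda^\sigma_{p,k}$ follows from the direct sum used in the proof of Theorem \ref{thm:upper}.

In each of $k$ disjoint balanced balls of radius $r$, take a nonzero $f$ satisfying \eqref{eq:test}. Since $\|\nabla|f|\|_1\le\|\nabla^\sigma f\|_1$, the coarea formula gives a superlevel set $\Omega$ of $|f|$ inside the ball with $|\partial\Omega|\le C(d)\vol\Omega/r$. This set is balanced, which proves the upper bound for $h_k^\sigma$.

For the lower bounds, assume $r_k<\infty$ and take $t=1024\,dr_k^2$. The adjoint of \eqref{eq:approx} gives $\|P_t^\sigma f\|_1\le\frac12\|f\|_1$ when $\Pi f=0$. Together with \eqref{eq:L1}, this yields
\begin{equation}\label{eq:P1}
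\|f\|_1\le128\,d\,r_k\|\nabla^\sigma f\|_1\qquad\text{whenever }\Pi f=0.
\end{equation}
Given $\Omega_1,\dots,\Omega_k$, let $\tau_i$ attain $\iota^\sigma(\Omega_i)$ and vanish outside $\Omega_i$. Then $\|\nabla^\sigma\tau_i\|_1=\iota^\sigma(\Omega_i)+|\partial\Omega_i|$. Some nonzero linear combination of the $\tau_i$ lies in $\ker\Pi$. Applying \eqref{eq:P1} and the triangle inequality to it gives the lower bound for $h_k^\sigma$.

For $\lambda_{p,k}^\sigma$ we use the odd map $\Phi(f)=|f|^{p-1}f$, as in the monotonicity theorem of Zhang \cite{Zhang}. We have $\|\Phi(f)\|_1=\|f\|_p^p$. The mean value theorem and H\"older's inequality give
\[
\|\nabla^\sigma\Phi(f)\|_1\le p\,\|f\|_p^{p-1}\|\nabla^\sigma f\|_p.
\]
Every set of genus at least $k$ contains an $f$ with $\Pi\Phi(f)=0$. Apply \eqref{eq:P1} to $\Phi(f)$.
\end{proof}

\subsection{A gradient estimate under the nonlinear curvature condition}

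Let $p>1$ and $\phi(s)=|s|^{p-2}s$. We recall the operators of \cite{CL}:
\begin{align*}
\Delta_p^\sigma f(x)&=\frac1{d_x}\sum_{y\sim x}\phi(\nabla^\sigma_{xy}f),\qquad
\Gamma_p^\sigma(f,g)(x)=\frac1{2d_x}\sum_{y\sim x}\phi(\nabla^\sigma_{xy}f)\nabla^\sigma_{xy}g,\\
\mathscr L_{p,f}^\sigma g(x)&=\frac1{d_x}\sum_{y\sim x}|\nabla^\sigma_{xy}f|^{p-2}(g(y)-g(x)).
\end{align*}
Write $\Gamma_p^\sigma(f)=\Gamma_p^\sigma(f,f)$. The condition $CD_p^\sigma(0,\infty)$ requires
\[
\mathscr L^\sigma_{p,f}\Gamma_p^\sigma(f)(x)\ge2\Gamma_p^\sigma(f,\Delta_p^\sigma f)(x)
\]
whenever $\nabla^\sigma_{xy}f\ne0$ for all $y\sim x$. We adapt the maximum principle argument of \cite{CLY,CL}.

\begin{thm}\label{thm:pgrad}
Assume $CD_p^\sigma(0,\infty)$ with $p>1$. If $-\Delta_p^\sigma f=\lambda\phi(f)$ with $\lambda>0$, then
\[
\Gamma_p^\sigma(f)\le C_p\,\lambda\,\|f\|_\infty^p,
\]
where $C_p$ depends only on $p$.
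\end{thm}

\begin{proof}
Normalize $\|f\|_\infty=1$. For $s\ne t$, put
\[
A_1(s,t)=(t-s)(\phi(t)-\phi(s)),\qquad A_2(s,t)=|t|^p-|s|^p-p\phi(s)(t-s).
\]
By Taylor's formula and homogeneity, both are comparable to $(t-s)^2(|s|+|t|)^{p-2}$, with constants depending only on $p$. Choose $\alpha=\alpha(p)$ with $A_1\le(\alpha-1)A_2$.

Let $x$ maximize $H=\Gamma_p^\sigma(f)+\alpha\lambda|f|^p$. Write $s=f(x)$ and $t_y=\sigma_{xy}f(y)$. Let $\sum'$ run over the neighbors $y$ with $t_y\ne s$, and for these put $\omega_y=|t_y-s|^{p-2}/d_x$.

Apply the curvature condition at $x$ to $f+\varepsilon\one_x$, for small $\varepsilon>0$. If $t_y=s$, then $\Gamma_p^\sigma(f)(y)\le\Gamma_p^\sigma(f)(x)$ by maximality. The term of such a neighbor on the left side is therefore bounded above by $O(\varepsilon^{p-1})$. Letting $\varepsilon\to0$ gives
\[
\sum\nolimits'\omega_y\bigl(\Gamma_p^\sigma(f)(y)-\Gamma_p^\sigma(f)(x)\bigr)\ge-\lambda\sum\nolimits'\omega_yA_1(s,t_y).
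\]
The eigenvalue equation also gives
\[
\sum\nolimits'\omega_y(|t_y|^p-|s|^p)=\sum\nolimits'\omega_yA_2(s,t_y)-p\lambda|s|^{2p-2}.
\]
Since $\sum'\omega_y(H(y)-H(x))\le0$, we obtain $\sum'\omega_yA_2(s,t_y)\le\alpha p\lambda|s|^{2p-2}$. Hence
\[
\frac1{d_x}\sum\nolimits'|t_y-s|^p(|s|+|t_y|)^{p-2}\le C_p\lambda|s|^{2p-2}.
\]
If $s=0$, this forces $\Gamma_p^\sigma(f)(x)=0$. Otherwise, bound $(|s|+|t_y|)^{p-2}$ below by $|s|^{p-2}$ when $p\ge2$, and by $2^{p-2}$ when $p<2$. In all cases $\Gamma_p^\sigma(f)(x)\le C_p\lambda$, after enlarging $C_p$. Thus $\Gamma_p^\sigma(f)\le H(x)\le(C_p+\alpha)\lambda$ everywhere.
\end{proof}

In particular, $(\Lip f)^p\le2dC_p\lambda\|f\|_\infty^p$. If $(G,\sigma)$ is unbalanced, apply \eqref{eq:walk} to a shortest negative closed walk at a maximum point of $|f|$. This gives the Li-Yau type estimate
\[
\lambda\ge\frac{c_p}{d\,r_1^p}\ge\frac{c_p}{dD^p}
\]
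under $CD_p^\sigma(0,\infty)$.

\appendix
\section{Nonnegatively curved signed graphs without volume doubling}\label{sec:app}

Put $b_y=2\sigma_{xy}f(y)-f(x)$ in \eqref{eq:G2}. The formula becomes
\begin{equation}\label{eq:G2b}
4\Gamma_2^\sigma(f)(x)=\E(\sigma_{xy}\sigma_{yz}f(z)-b_y)^2-\tfrac12\Var(b_y).
\end{equation}

We use one elementary estimate. Let $U$ be a set of four vertices, each adjacent to every vertex of a set $Z$. Suppose that the four vectors $(\sigma_{yz})_{z\in Z}$, $y\in U$, are orthogonal. Then, for $Z'\subseteq Z$, any function $f$ and any reals $c_y$,
\begin{equation}\label{eq:block}
\sum_{z\in Z'}\sum_{y\in U}(\sigma_{yz}f(z)-c_y)^2\ge\Bigl(|Z'|-\frac{|Z|}4\Bigr)\sum_{y\in U}c_y^2.
\end{equation}
Indeed, the inner sum is at least $\sum_yc_y^2-\frac14(\sum_y\sigma_{yz}c_y)^2$. By orthogonality, $\sum_{z\in Z}(\sum_y\sigma_{yz}c_y)^2=|Z|\sum_yc_y^2$.

Let $Y$ be any connected graph of bounded degree with at least one edge. Replace each vertex $v$ by a fiber $\{(v,i):1\le i\le4\}$. Whenever $v\sim v'$, join $(v,i)$ to $(v',j)$ for all $i,j$, with negative sign exactly when $i=j$. Call this signed graph $\widehat Y$. It is quasi-isometric to $Y$, and the construction takes expander families to expander families.

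\begin{prop}\label{prop:had}
The signed graph $\widehat Y$ satisfies $CD^\sigma(2/d,\infty)$, where $d$ is its maximal degree.
\end{prop}

\begin{proof}
The signs between adjacent fibers form a Hadamard matrix. Fix $x$ and a fiber $U$ adjacent to $x$. Apply \eqref{eq:block} with $Z$ the neighborhood of $U$, with $Z'=Z\setminus\{x\}$, and with $c_y=\sigma_{xy}b_y$. Since $|Z|\ge4$, the coefficient is at least $|Z|/2$.

So the terms with $z\ne x$ contribute at least $\frac12\E b_y^2\geq\frac12\Var(b_y)$ to the expectation in \eqref{eq:G2b}. The terms with $z=x$ contribute $\E[4(\nabla^\sigma_{xy}f)^2/d_y]\ge8\Gamma^\sigma(f)(x)/d$.
\end{proof}

These graphs have $r_1\le2$. The next construction shows that arbitrary large-scale geometry can also occur together with arbitrarily small eigenvalues.

\begin{prop}
For any integers $m_v\ge2$, one can attach a finite signed graph to each fiber of $\widehat Y$ so that the following hold. The result satisfies $CD^\sigma(0,\infty)$. Its degrees are bounded in terms of the maximal degree of $Y$ alone. The piece attached at $v$ contains a balanced ball of radius $m_v$.
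\end{prop}

\begin{proof}
Say that a vertex $x$ has \emph{margin $\kappa$} if
\begin{equation}\label{eq:margin}
\E(\sigma_{xy}\sigma_{yz}f(z)-b_y)^2\ge\tfrac12\Var(b_y)+\kappa\,\E b_y^2
\end{equation}
for all functions $f$ and all reals $b_y$. By \eqref{eq:G2b}, margin $0$ implies $CD^\sigma(0,\infty)$ at $x$.

\emph{The piece.} Fix $m=m_v$. Let $\Lambda=\{\pm1\}^2$ act on $\mathbb Z_{4m}^2$ by changing the signs of coordinates, and let $\chi(\ell_1,\ell_2)=\ell_1\ell_2$. Identify $\Lambda$ with the additive group of $\mathbb F_4$, and define $\psi:\mathbb F_4^2\to\Lambda$ by $\psi(\alpha_1,\alpha_2)=\alpha_1\alpha_2$. For $c\ne0$, the map $\alpha\mapsto\psi(\alpha)\psi(\alpha+c)$ corresponds to a nonconstant $\mathbb F_4$-affine function. So it takes all values in $\Lambda$ equally often.

Let $\Sigma=\{\pm e_1,\pm e_2\}$. On the vertex set $\mathbb Z_{4m}^2\times\mathbb F_4^2$, join
\[
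(w,u)\sim(\psi(\alpha)(w+s),\,u+\alpha),\qquad s\in\Sigma,\ \alpha\in\mathbb F_4^2,
\]
with sign $\chi(\psi(\alpha))$. This is a connected simple $64$-regular signed graph. A negative closed walk at $(w,u)$ unfolds to a grid walk from $w$ to $\ell w$ with $\chi(\ell)=-1$. For $w=(m,m)$ such a walk has length at least $2m$. So the ball of radius $m$ there is balanced, and it contains no vertex with $w=0$.

\emph{Its curvature.} Index the two-step walks from $(w,u)$ by ordered pairs $g=(s,\alpha)$, $g'=(s',\alpha')$. The first step is $g$. The endpoint is $z=(\ell(w+s+s'),u+\alpha+\alpha')$ and the sign is $\chi(\ell)$, where $\ell=\psi(\alpha)\psi(\alpha')$. Both are symmetric in $g$ and $g'$. The left side of \eqref{eq:margin} therefore equals
\[
\tfrac12\Var(b_g)+\E\Bigl(\chi(\ell)f(z)-\frac{b_g+b_{g'}}2\Bigr)^2.
\]
So every vertex has margin $0$.

Suppose that $w\in\{0\}\cup\Sigma$ and that the last expectation vanishes. Taking $g=g'$ shows that $b_{(s,\alpha)}=b_s$ does not depend on $\alpha$. Fix $\alpha+\alpha'\ne0$, so that $\ell$ ranges over all of $\Lambda$. If $w+s+s'$ lies on a coordinate axis, compare $\ell=(1,1)$ with the reflection in that axis. This gives $b_s+b_{s'}=0$.

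For $w=0$, take $s'=s$ to get $b=0$. For $w\in\Sigma$, first take $s=s'=\pm w$, and then $s'=-w$ with $s$ perpendicular to $w$. Again $b=0$. Hence these vertices have some margin $\kappa\in(0,1/2]$. It is independent of $m$, since their two-step neighborhoods are.

Now replace each vertex of the piece by $h$ copies, and each edge by a complete bipartite graph of the same sign. Splitting $b$ into its means over the copies and the deviations from them shows that the margins are preserved. The balanced ball is preserved as well.

\emph{Attaching the piece.} Choose four different $u\in\mathbb F_4^2$ and one copy of each $(0,u)$. These four vertices form a set $U$ with a common neighborhood, on which their sign vectors are orthogonal. Join $U$ to the fiber of $v$ by a Hadamard matrix of signs, and put $\varepsilon=4/(64h+4)$.

At each vertex of $\widehat Y$, \eqref{eq:block} bounds the left side of \eqref{eq:margin} below by $\frac34\E b_y^2$, which suffices. In the piece, only $U$ and the vertices with $w\in\Sigma$ are affected. At the latter, the left side is at least $1-\varepsilon$ times its old value. This suffices if $\varepsilon/2\le(1-\varepsilon)\kappa$.

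At $x\in U$, let $\E'$ and $\Var'$ refer to the old neighbors, and $\E''$ to the new ones. The left side of \eqref{eq:margin} is at least
\[
(1-\varepsilon)\bigl(\tfrac12\Var'(b)+\kappa\,\E'b^2\bigr)+\tfrac34\varepsilon\,\E''b^2.
\]
On the other hand,
\[
\Var(b)\le(1-\varepsilon)\Var'(b)+\varepsilon\,\E''(b-\E'b)^2
\le(1-\varepsilon)\Var'(b)+\varepsilon\bigl(\tfrac32\E''b^2+3\E'b^2\bigr).
\]
So every vertex has margin $0$ once $3\varepsilon/2\le(1-\varepsilon)\kappa$. This holds when $h$ is a sufficiently large absolute constant.
\end{proof}

\end{document}
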